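\documentclass[aps,prl,twocolumn,amssymb,amsmath,nobibnotes]{revtex4-1}
\usepackage{bm}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\bH}{\bm{H}}
\newcommand{\bW}{\bm{W}}
\newcommand{\IN}{\mathcal{I}_N}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\lemma}[1]{\medskip\noindent\textbf{Lemma #1.}\ }
\newcommand{\pf}{\smallskip\noindent\emph{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Exact large deviations for the eigenvalue count of sparse random graphs beyond half filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability that an $N\times N$ sparse random matrix has $kN$ eigenvalues inside an interval is usually written as $e^{-N\Psi(k)}$, with $\Psi$ obtained from the replica method. For an interval on the negative axis, this description ends at half filling, since the rate function is infinite for $k>1/2$. We determine the probability in closed form, with complete proofs, over the remaining range $1/2\le k<1$. Two results are derived for Erd\H{o}s-R\'enyi graphs with fixed average connectivity: (i) for a broad class of edge weights and diagonal disorder, the probability decays as $e^{-\Phi(k)N\ln N}$, with the universal function $\Phi(k)=\sum_{j\ge2}[1-j(1-k)]_+$; (ii) for the number of eigenvalues of the adjacency matrix in $(-\infty,-1]$, we also obtain the term of order $N$, which fixes the probability up to a factor $e^{o(N)}$. In the second case the conditioned graph breaks up into cliques of two consecutive sizes, and its spectral density consists of at most three peaks. The results also give the exact end point of the conventional rate function, and an infinite sequence of first-order transitions at $k=1-1/m$.
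\end{abstract}
\maketitle

The number $\IN[a,b]$ of eigenvalues that an $N\times N$ random matrix has inside an interval $[a,b]$ is one of the classical observables of random matrix theory \cite{Mehta}. It describes particle number fluctuations of trapped fermions \cite{Marino}, and for a half-line it counts the unstable directions around a stationary point of a random landscape \cite{Cavagna}. For rotationally invariant ensembles, the Coulomb gas method yields the probability of $\IN=kN$ over the whole range of the fraction $k$ \cite{Majumdar,Marino}.

For sparse random graphs the picture is incomplete. Metz and P\'erez Castillo \cite{MPC} introduced a replica method for the rate function in $\Prob[\IN=kN]\asymp e^{-N\Psi(k)}$, and illustrated it with $\IN(-\infty,-1]$ for Erd\H{o}s-R\'enyi (ER) graphs. The method has since been extended to diluted Wishart matrices \cite{Wishart}, to the conditioned spectral density \cite{Conditioned} and to the whole spectral distribution function \cite{Guzman}. On the rigorous side, Bordenave and Caputo \cite{BC} proved a large deviation principle at speed $N$ for the local structure of ER graphs, which implies one for the spectral measure, and Augeri \cite{Augeri} treated connectivities much larger than $\ln N$. For adjacency matrices, these approaches only describe deviations towards \emph{symmetric} spectra. At finite connectivity the reason is that only trees have a finite rate \cite{BC}. An interval of the negative axis can then hold at most half of the eigenvalues, and for $k>1/2$ the theory only tells us that $\Psi(k)=\infty$. This obstruction was noticed in \cite{Conditioned}, where the corresponding constrained ensemble was regarded as empty for $N\to\infty$. At finite $N$ it is not empty, and its samples must contain many short cycles. A decay at speed $N\ln N$ was anticipated for the number of nodes lying on triangles \cite{BC}, and it was established, together with the term of order $N$, by Chakraborty, van der Hofstad and den Hollander \cite{CHH1,CHH2}. We know of no such result for the number of eigenvalues, which is neither a local nor a monotone function of the graph, and which singles out no subgraph in advance.

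In this paper we compute the probability of $\IN=kN$ for all $1/2\le k<1$. We present two results: (i) the leading term of its logarithm, of order $N\ln N$, for ER graphs with random weights and diagonal disorder; (ii) the next term, of order $N$, for the observable $\IN(-\infty,-1]$ studied in \cite{MPC}. The second result has the same precision, a factor $e^{o(N)}$, that the replica theory aims at for $k<1/2$, and it joins the conventional rate function continuously at $k=1/2$. Both are explicit, and neither relies on replicas. All proofs are given in the Supplemental Material appended below.

We consider the real symmetric matrix $\bH$ with entries
\begin{equation}
H_{ij}=\epsilon_i\delta_{ij}+c_{ij}J_{ij}\,.
\label{model}
\end{equation}
Here $c_{ii}=0$, and for $i<j$ the variable $c_{ij}$ equals one with probability $c/N$ and zero otherwise, with $c>0$ fixed. The weights $J_{ij}$ and the energies $\epsilon_i$ are drawn from fixed distributions $P_J$ and $P_\epsilon$, and all variables are independent up to symmetry. The adjacency matrix corresponds to $J_{ij}=1$ and $\epsilon_i=0$. The fraction $k$ may depend on $N$: we require that $kN$ is an integer and that $k$ converges to a limit in $[1/2,1)$. We allow $a=-\infty$, and we define
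\begin{equation}
m=\left\lfloor\frac1{1-k}\right\rfloor,\qquad
\begin{aligned}
\alpha_m&=(m+1)(1-k)-1\,,\\
\alpha_{m+1}&=1-m(1-k)\,.
\end{aligned}
\label{alpha}
\end{equation}
If $N$ nodes are divided as evenly as possible into $(1-k)N$ groups, then $\alpha_rN$ groups have size $r$.

We begin with result (i). Assume that $\langle e^{\theta J^2}\rangle<\infty$ for some $\theta>0$, and that the lower edge $\epsilon_*$ of the support of $P_\epsilon$ satisfies $\epsilon_*>b$. Assume also that the supports of $P_\epsilon$ and $P_J$ contain points $\epsilon_0$ and $J_0$ with
\begin{equation}
a<\epsilon_0-J_0<b\,,
\label{reach}
\end{equation}
where equalities are allowed if $\epsilon_0$ and $J_0$ are both atoms. Then
\begin{equation}
\ln\Prob\big[\IN[a,b]=kN\big]=-\Phi(k)N\ln N+o(N\ln N)\,,
\label{res1}
\end{equation}
with
\begin{equation}
\begin{split}
\Phi(k)&=\sum_{j\ge2}\big[1-j(1-k)\big]_+\\
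&=(m-1)\Big[1-\tfrac12(m+2)(1-k)\Big]
\end{split}
\label{Phi}
\end{equation}
and $[x]_+=\max(x,0)$. The same holds for the event $\IN[a,b]\ge kN$.

The function $\Phi$ depends neither on $c$, nor on the interval, nor on the distributions. It is convex and piecewise linear, equals $2k-1$ on $[1/2,2/3]$, and diverges as $1/[2(1-k)]$ for $k\to1$. For the adjacency matrix, Eq.~\eqref{res1} covers every interval with $a\le-1\le b<0$. For Gaussian weights and $\epsilon_i=0$, it covers every interval with $a<b<0$. Applied to $-\bH$, it gives the probability of the forbidden region of \cite{Conditioned}: a fraction $k<1/2$ of the eigenvalues lies below a positive threshold with probability $N^{-\Phi(1-k)N+o(N)}$.

Next we state result (ii). Let $\bH$ be the adjacency matrix, and let $a\le-1$. Then
\begin{equation}
\Prob\big[\IN[a,-1]=kN\big]=e^{-\Phi(k)N\ln N-\Psi(k)N+o(N)}\,,
\label{res2}
\end{equation}
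where, with $0\ln0=0$,
\begin{equation}
\Psi(k)=\frac c2+k-\big[k+\Phi(k)\big]\ln c+\sum_{r=m}^{m+1}\alpha_r\ln(r!\,\alpha_r)\,.
\label{Psi}
\end{equation}
Again the event $\IN[a,-1]\ge kN$ obeys the same formula. The choice $a=-\infty$ is the example of \cite{MPC}, while $a=-1$ gives the upper tail of the multiplicity of the eigenvalue $-1$.

The proof also identifies the rare samples. Conditioned on either event, with probability at least $1-e^{-N}$, the graph differs in $o(N)$ edges from a disjoint union of $\alpha_mN$ cliques $K_m$ and $\alpha_{m+1}N$ cliques $K_{m+1}$, on a suitable partition of the nodes. The conditioned spectral density therefore approaches
\begin{equation}
k\,\delta(\lambda+1)+\alpha_m\,\delta(\lambda-m+1)+\alpha_{m+1}\,\delta(\lambda-m)\,.
\label{density}
\end{equation}
However large $c$ is, the giant component disappears, and all but $o(N)$ of the constrained eigenvalues sit exactly at the threshold. This should be contrasted with the absence of accumulation at the threshold reported in \cite{Conditioned}, for Gaussian weights, in the regime accessible to replicas.

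The lower bounds in Eqs.~\eqref{res1} and \eqref{res2} are elementary. A clique $K_r$ has $r-1$ eigenvalues equal to $-1$, and each of its $\binom{r-1}2$ independent cycles costs a factor of order $1/N$. The problem is to show that no other graph does better. Bounds in terms of the total number of independent cycles \cite{FanWang} do not suffice, because long cycles are present at no cost. We proceed instead as follows. We call a cycle short if its length is at most of order $(\ln N)^{3/4}$, and we let $\delta(v)$ count the independent ways in which short cycles pass through node $v$. If $\delta\le j$ everywhere, cutting the nodes at which the graph is locally disconnected, in the spirit of \cite{Carmesin}, produces a graph that can be colored with $j+2$ colors. The colors define magnetic fields with no flux through any short cycle. Such fields hardly change the density of states, but the $j+2$ resulting hopping matrices add up to zero. This is a local version of the argument used by Elphick and Wocjan \cite{EW} to bound the chromatic number. It shows that a graph with $\delta\le j$ and at most $p=(1-k)N$ eigenvalues above $b$ has at most $(j+2)p+o(N)$ nodes.

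We then remove nodes one at a time, always choosing the largest $\delta$, as in a classical greedy search for independent sets \cite{Griggs}. Apart from $o(N)$ exceptions, at least $N-(j+2)p$ nodes must be removed while $\delta>j$, and each unit of $\delta$ costs a factor $N^{-1+o(1)}$. Summing over $j\ge0$ gives Eq.~\eqref{Phi}. The extremal role of cliques parallels Tur\'an's theorem for connected graphs \cite{BJ}. For the term of order $N$ we need two stability estimates. The first shows that short cycles outside cliques are strictly too expensive. The second, based on the cavity equations, shows that the cliques cannot be joined by an extensive number of edges.

Our results have two consequences for the cumulant generating function $\mathcal F(y)=-\lim_{N\to\infty}N^{-1}\ln\langle e^{-y\IN}\rangle$, which is the central object of \cite{MPC}. First, for $\IN(-\infty,-1]$ and the adjacency matrix,
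\begin{equation}
\lim_{y\to-\infty}\Big[\mathcal F(y)-\frac y2\Big]=\Psi(1/2)=\frac{1+c-\ln c}2\,,
\label{endpoint}
\end{equation}
with either the upper or the lower limit in the definition of $\mathcal F$. The conventional rate function thus ends at a finite, explicit value, which provides an exact test for population dynamics far outside the reach of direct sampling. Second, no finite $y$ drives the system beyond half filling, and the proper scale is $y=-\sigma\ln N$. Under the assumptions of (i), in the ensemble biased by $e^{-y\IN}$ the fraction $\IN/N$ converges in probability to $1-1/m$ whenever
\begin{equation}
\tfrac12(m-2)(m+1)<\sigma<\tfrac12(m-1)(m+2)\,,\quad m\ge2\,.
\label{stairs}
\end{equation}
The fraction is a staircase in $\sigma$, with first-order transitions at $\sigma=2,5,9,14,\dots$.

We close with the limits of these results. The upper bound in Eq.~\eqref{res1} does not use Eq.~\eqref{reach}, so it holds for the adjacency matrix at every threshold $b<0$. For $(-\infty,b]$ with $b<-1$ the speed remains $N\ln N$, because the Cartesian product of $d$ copies of $K_r$ has the eigenvalue $-d$ on a fraction $(1-1/r)^d$ of its spectrum. We have not determined the coefficient in that case. Nor have we obtained the term of order $N$ for $-1<b<0$, where edges between cliques may survive. Finally, we have not treated the Anderson model on regular random graphs, the other example of \cite{MPC}, in which the fixed degree restricts the available cliques.

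\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Material}
\end{center}

\section*{S1. Definitions}

Let $G$ be the graph with adjacency matrix $(c_{ij})$. We set
\begin{equation}
p=(1-k)N,\qquad m=\lfloor N/p\rfloor,\qquad \Lambda=N\Phi(k)=\sum_{j=2}^m(N-jp),
\end{equation}
\begin{equation}
D=(\ln N)^{5/4},\qquad R=2\big\lfloor(\ln N)^{3/4}\big\rfloor,\qquad \varrho=\frac N{(\ln N)^2}\,.
\end{equation}
The integer $m$ stays bounded. It equals $1$ only if $k$ approaches $1/2$ from below, and then $\Lambda=0$ and $2p-N=o(N)$. The scales are chosen so that $D\gg\ln N$, $R\gg\sqrt D$ and $R\ln D\ll\ln N$. Throughout, $N$ is large, and all error terms are uniform over the graphs considered. By \emph{case (ii)} we mean that $\bH$ is the adjacency matrix and $b=-1$.

For an induced subgraph $F$ of $G$, let $\bH_F$ be the corresponding principal submatrix and $\bW_F$ its off-diagonal part. Let $\nu(F)$ be the number of eigenvalues of $\bH_F$ larger than $b$. The event $\IN[a,b]\ge kN$ is contained in
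\begin{equation}
\mathcal E=\{\nu(G)\le p\}\,,
\end{equation}
and we prove all upper bounds for $\mathcal E$. By Cauchy interlacing, $\nu(F)\le p$ for every $F$ on this event. We set aside the nodes in
\begin{equation}
S=\Big\{v:\ \sum_uc_{uv}\max(1,J_{uv}^2)>D\Big\},\qquad s=|S|\,.
\end{equation}
From now on, $F$ denotes an induced subgraph of $G-S$.

A cycle is \emph{short} if its length is at most $R$. Two edges of $F$ at a node $v$ are \emph{linked} if they lie on a common short cycle of $F$. The connected components of this relation are the \emph{classes} at $v$, and we define
\begin{equation}
\delta(v)=(\text{degree of }v)-(\text{number of classes at }v)\,.
\end{equation}
This is the number of links in a spanning forest of the relation, so it cannot increase when other nodes are deleted. It vanishes exactly when $v$ lies on no short cycle.

The \emph{split graph} $F^\#$ has one copy of $v$ for each class at $v$. It has the same edges as $F$, each attached to the copies given by its classes. Every short cycle of $F$ remains a cycle of $F^\#$. If $\delta\le j$ throughout $F$, then $F^\#$ has maximum degree at most $j+1$, and at most $2j$ edges at each node of $F$ lie on short cycles.

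A clique is \emph{sealed} if no edge leaving it lies on a short cycle. The nodes of a sealed clique $K_r$, $r\ge2$, have $\delta=r-2$, and any short cycle that meets the clique lies inside it. If $\delta\le j$ throughout $F$ and $j\ge1$, then every $K_{j+2}$ in $F$ is sealed. Indeed, its $j+1$ edges at a node belong to one class, and a further edge on a short cycle would force $\delta\ge j+1$. In particular, these cliques are disjoint.

\section*{S2. Eigenvalues of graphs with few short cycles}

\lemma{1} \emph{Let $\ell$ be even, with $R/2\le\ell\le R$, and let $B=O(\sqrt D)$. Suppose that two probability measures $\mu,\mu'$ have the same moments up to order $\ell$, and that the moment of order $\ell$ is at most $B^\ell$. For a fixed smooth $f$ whose derivative has compact support, $\int f\,d\mu-\int f\,d\mu'=O((\ln N)^{-2})$.}

\pf Put $t_0=\ell/(2eB)$, which is at least of order $(\ln N)^{1/8}$. By Taylor's formula, the two characteristic functions differ by at most $2(|t|B)^\ell/\ell!$. For $|t|\le t_0$ this is at most $2^{1-\ell}|t|/t_0$. Write $f'(\lambda)=\int \hat g(t)e^{it\lambda}dt$, so that $f(\lambda)-f(0)=\int\hat g(t)\,(e^{it\lambda}-1)/(it)\,dt$. The difference of the two integrals is then bounded by
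\[
\frac{2^{1-\ell}}{t_0}\int|\hat g(t)|\,dt+2\int_{|t|>t_0}\frac{|\hat g(t)|}{|t|}\,dt\,,
\]
and $\hat g$ decays faster than any power. \epf

We also need a bound on moments. Suppose first that $F$ has no short cycle. The edges with an end within distance $R/2-1$ of $v$ form a tree $\mathcal T_v$, which contains every closed walk from $v$ of length at most $R$. The hopping matrix of $\mathcal T_v$ is $\bm U+\bm U^T$, where $\bm U$ holds the entries from parents to children. The rows of $\bm U$ have disjoint supports and squared norm at most $D$, so $\|\bm U\|\le\sqrt D$. Hence
\begin{equation}
(\bW_F^R)_{vv}\le(2\sqrt D)^R\,.
\label{mom0}
\end{equation}
Now let $F$ have $n$ nodes and $\delta\le j$. The part of $\bW_F$ carried by edges on short cycles has norm at most $2j\sqrt D$, and the argument above applies to the rest. The triangle inequality for the Schatten norm gives
\begin{equation}
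n^{-1}\tr\bW_F^R\le\big[(2j+2)\sqrt D\big]^R\,.
\label{mom}
\end{equation}

\lemma{2} \emph{Fix $j\ge0$, and let $F$ have $n$ nodes and $\delta\le j$ everywhere. Then}
\begin{equation}
(j+2)\,\nu(F)\ge n-O(\varrho)\,.
\label{col1}
\end{equation}
\emph{In case (ii), if $j\ge1$ and $F$ contains $z$ cliques $K_{j+2}$, then also}
\begin{equation}
(j+1)\,\nu(F)\ge n-z-O(\varrho)\,.
\label{col2}
\end{equation}

\pf Given a phase $\phi$ on each node of $F^\#$, define the Hermitian matrix
\[
W^\phi_{uv}=(W_F)_{uv}\,e^{i[\phi(\tilde u)-\phi(\tilde v)]}\,,
\]
where $\tilde u,\tilde v$ are the ends of the edge $uv$ in $F^\#$. The phases cancel around every short cycle. A closed walk of length at most $R$ decomposes into short cycles and edges traversed back and forth. Therefore $\tr(\bW^\phi)^\ell=\tr\bW_F^\ell$ for $\ell\le R$.

Fix $b'$ with $b-\epsilon_*<b'<0$, taking $b'=-3/4$ in case (ii). Let $0\le f\le1$ be smooth, equal to $0$ on $(-\infty,b-\epsilon_*]$ and to $1$ on $[b',\infty)$. Since $\bH_F\ge\bW_F+\epsilon_*$, Lemma 1 and Eq.~\eqref{mom} yield
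\[
\nu(F)\ge\tr f(\bW_F)\ge\tr f(\bW^\phi)-O(\varrho)\,.
\]
Thus the span of the eigenvectors of $\bW^\phi$ with eigenvalue below $b'$ has codimension at most $\nu(F)+O(\varrho)$. Intersecting these spans for $Q$ choices $\phi_0,\dots,\phi_{Q-1}$, we obtain a subspace $V\subset\mathbb C^n$ with
\begin{equation}
\dim V\ge n-Q\,\nu(F)-O(\varrho)\,,\qquad
\sum_{l=0}^{Q-1}\langle\psi,\bW^{\phi_l}\psi\rangle<Qb'\|\psi\|^2\quad\text{for }0\ne\psi\in V\,.
\label{V}
\end{equation}

For Eq.~\eqref{col1}, color $F^\#$ properly with $Q=j+2$ colors $\chi\in\mathbb Z_Q$, which the greedy algorithm achieves. Put $\phi_l=2\pi l\chi/Q$. The sum $\sum_l\bW^{\phi_l}$ vanishes on every edge whose ends have different colors, so it is zero. Hence $V=\{0\}$.

For Eq.~\eqref{col2}, take $Q=j+1$. Brooks' theorem \cite{Brooks} states that a connected graph of maximum degree at most $Q$ can be properly colored with $Q$ colors, unless it is $K_{Q+1}$, or $Q=2$ and it is an odd cycle. We choose the phases separately on each component of $F^\#$.
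\begin{itemize}
\item On a $Q$-colorable component we proceed as before, and its contribution to the sum vanishes.
\item A component $K_{j+2}$ is a clique of $F$, so there are at most $z$ of them. We color it with exactly one monochromatic edge. It contributes nothing to the quadratic form if $\psi$ vanishes at one chosen end of that edge.
\item If $j=1$ and the component is a cycle of odd length $\ell\ge5$, we put $\phi_0=0$ and let $\phi_1$ advance by $\pi(1-1/\ell)$ along each edge. This is consistent, because $\ell-1$ is even. The entries of $\bW^{\phi_0}+\bW^{\phi_1}$ on the cycle have modulus $2\sin(\pi/2\ell)\le2\sin(\pi/10)$. Each node of $F$ meets at most two such edges, so these cycles together contribute a matrix of norm at most $4\sin(\pi/10)<5/4$.
\end{itemize}
The quadratic form is therefore at least $-\frac54\|\psi\|^2$ on a subspace of codimension at most $z$. Since $Qb'\le-3/2$, this subspace meets $V$ only at zero, and $\dim V\le z$. \epf

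The next lemma describes the near-equality in Eq.~\eqref{col1} for $j=0$.

\lemma{3} \emph{In case (ii), let $F$ have $n$ nodes and no short cycle, and fix $\Delta\ge2$. Consider the nodes $v$ of degree different from one such that $v$ and all its neighbors have degree at most $\Delta$. Their number is at most $C_\Delta[2\nu(F)-n]+O(\varrho)$, with constants that depend only on $\Delta$.}

\pf Put $\eta=1/(4\Delta)$ and $\tau=1/(2\Delta)$. Let $v$ be such a node, and let $\mu'_u$ be the spectral measure at $u$ of the adjacency matrix of the finite tree $\mathcal T_v$. We first show that some $u$, equal or adjacent to $v$, satisfies
\begin{equation}
\int\frac{d\mu'_u(\lambda)}{\eta^2+\lambda^2}>1+\tau\,.
\label{claim}
\end{equation}
This is clear if $v$ is isolated, so let its degree be at least two. On a finite tree, the Schur complement formula at energy $i\eta$ gives the exact cavity equations \cite{Rogers}
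\[
\int\frac{\eta\,d\mu'_u(\lambda)}{\eta^2+\lambda^2}=\frac1{\eta+\Sigma_u}\,,\qquad
\Sigma_u=\sum_{u'\sim u}g_{u'\to u}\,,\qquad
g_{u\to u'}=\frac1{\eta+\Sigma_u-g_{u'\to u}}\in(0,1/\eta]\,.
\]
Suppose that Eq.~\eqref{claim} fails at $v$ and at all its neighbors, so that $\eta+\Sigma_u\ge1/[(1+\tau)\eta]$ at these nodes. Then $\Sigma_v\ge1/(2\eta)$, and some neighbor $u$ has $g_{u\to v}\ge1/(2\Delta\eta)$. It follows that
\[
g_{v\to u}=\eta+\Sigma_u-\frac1{g_{u\to v}}\ge\frac1{(1+\tau)\eta}-2\Delta\eta\,.
\]
Another neighbor $u'$ of $v$ has $g_{u'\to v}\ge[\eta+(\Delta-1)/\eta]^{-1}\ge\eta/\Delta=2\tau\eta$, and hence $g_{v\to u}\le1/[(1+2\tau)\eta]$. The two bounds give
\[
\frac\tau{(1+\tau)(1+2\tau)}\le2\Delta\eta^2=\frac\tau4\,,
\]
which is false for $\tau\le1/4$. This proves Eq.~\eqref{claim}. Define $\xi\in(0,1)$ by $\xi^{-2}=1+\tau/2$. Splitting the integral at $|\lambda|=\xi$, we conclude that $\mu'_u([-\xi,\xi])\ge\eta^2\tau/2$.

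Now let $0\le f\le1$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-\xi,\infty)$. The function $\tilde f(\lambda)=f(\lambda)+f(-\lambda)-1$ is nonnegative, has compact support, and equals one on $[-\xi,\xi]$. Let $\mu_u$ be the spectral measure of $F$ at $u$. Its odd moments vanish up to order $R$. Applying Lemma 1 to $\mu_u$ and its reflection, with Eq.~\eqref{mom0}, we get
\[
2\nu(F)-n\ge\sum_u\Big(2\int f\,d\mu_u-1\Big)\ge\sum_u\int\tilde f\,d\mu_u-O(\varrho)\,.
\]
For the node $u$ found in Eq.~\eqref{claim}, the measures $\mu_u$ and $\mu'_u$ have the same moments up to order $R-2$. Lemma 1 then gives $\int\tilde f\,d\mu_u\ge\eta^2\tau/4$. Each $u$ arises from at most $\Delta+1$ nodes $v$, which completes the proof. \epf

\section*{S3. Decomposition of the graph}

Starting from $G-S$, we repeatedly delete a node with the largest current value of $\delta$, until no short cycle is left. Ties are broken by the labels. The values of $\delta$ at deletion do not increase along the process. Let $t_j$ be the number of deletions with $\delta=j$. Let $G_j$ be the first graph of the sequence with $\delta\le j$ everywhere, and let $n_j$ be its number of nodes, so that $n_j-n_{j-1}=t_j$. The total cost is
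\begin{equation}
\beta=\sum_{j\ge1}j\,t_j\,.
\end{equation}
A deletion with $\delta=j$ is \emph{regular} if $j\le m-1$ and the node belongs to a $K_{j+2}$ of the current graph. Let $T$ be the set of nodes deleted irregularly, let $t'_j$ be the number of them with $\delta=j$, and put $G^*=G-S-T$. We divide the edges of $G$ into three sets.

\emph{The cliques $\mathcal K$.} The clique of a regular deletion is sealed, and what remains of it stays sealed. From then on its nodes are deleted only regularly, until two are left, and those two are never deleted. The maximal cliques of regular deletions are therefore disjoint from each other and from $T$. One of size $r$ contributes $(r-2)+\dots+1=\binom{r-1}2$ to $\beta$. Moreover,
\begin{equation}
\text{every short cycle of $G^*$ lies inside one of these cliques,}
\label{inside}
\end{equation}
because the first node deleted from the cycle belongs at that time to a sealed clique. The family $\mathcal K$ consists of these cliques, together with the components of $G^*$ that are single edges. Let $M_r$ be the number of its members of size $r$, for $2\le r\le m+1$, and let $M_1$ be the number of nodes of $G$ that it does not cover. Then $\sum_rrM_r=N$.

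\emph{The closing edges $X$.} For each $v\in T$, at the time of its deletion, choose a rooted spanning tree of the linking relation in each class at $v$. Put the $\delta(v)$ edges that are not roots into $X$. With $x=|X|$, we have $|T|\le x$ and
\begin{equation}
\beta=\sum_rM_r\binom{r-1}2+x\,.
\label{beta}
\end{equation}
Order $X$ by reverse time of deletion, and at each node by depth in the chosen trees. An edge of $X$ shares a short cycle with its parent edge. Its ends are therefore joined by a path of length less than $R$ in $G-S$ that uses only edges outside $X$ and earlier edges of $X$.

\emph{The remaining edges $Y$.} These include all edges that meet $S$.

\lemma{4} \emph{On the event $\mathcal E$,}
\begin{equation}
\beta+ms\ge\Lambda-O(\varrho)\,,\qquad
-O(\varrho)\le2p-n_0\le\beta+ms-\Lambda+[2p-N]_++O(\varrho)\,.
\label{cost1}
\end{equation}
\emph{In case (ii), moreover,}
\begin{equation}
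\beta+ms\ge\Lambda+\frac xm-O(\varrho)\,.
\label{cost2}
\end{equation}

\pf Since $\sum_{i\ge j}t_i=N-s-n_{j-1}$, we have the identity
\begin{equation}
\beta+(m-1)s-\Lambda=\sum_{j=1}^{m-1}\big[(j+1)p-n_{j-1}\big]+\sum_{j\ge m}(j-m+1)\,t_j\,.
\label{identity}
\end{equation}
By Eq.~\eqref{col1} applied to $G_{j-1}$, each bracket is at least $-O(\varrho)$, and the bracket with $j=1$ is $2p-n_0$. This proves Eq.~\eqref{cost1} for $m\ge2$. For $m=1$ we use $\Lambda=0$, $n_0\ge N-s-\beta$, and Eq.~\eqref{col1} for $G_0$.

In case (ii), let $1\le j\le m-1$. Each $K_{j+2}$ of $G_j$ loses a node in a regular deletion before $G_{j-1}$ is reached, so there are at most $t_j-t'_j$ of them. Equation \eqref{col2} for $G_j$ gives
\[
(j+1)p\ge n_j-(t_j-t_j')-O(\varrho)=n_{j-1}+t'_j-O(\varrho)\,.
\]
The right side of Eq.~\eqref{identity} is then at least $\sum_{j<m}t'_j+\sum_{j\ge m}(j-m+1)t_j-O(\varrho)$. This is at least $x/m-O(\varrho)$, because $x=\sum_{j<m}jt_j'+\sum_{j\ge m}jt_j$ and $j\le m(j-m+1)$ for $j\ge m$. \epf

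\section*{S4. The leading order: proof of result (i)}

With $q=c/N$ and $w=q/(1-q)$, a given graph with $E$ edges has probability $(1-q)^{N(N-1)/2}w^E$. For $\bm M=(M_1,\dots,M_{m+1})$, the probability that $G$ is exactly a disjoint union of $M_r$ copies of $K_r$, $1\le r\le m+1$, is
\begin{equation}
\Omega(\bm M)=(1-q)^{N(N-1)/2}\,N!\prod_r\frac1{M_r!}\Big(\frac{w^{r(r-1)/2}}{r!}\Big)^{M_r}.
\end{equation}
Stirling's formula gives, uniformly in $\bm M$,
\begin{equation}
\ln\Omega(\bm M)=-\ln N\sum_rM_r\binom{r-1}2-N\psi(\bm M/N)+O(\ln N)\,,
\label{stirling}
\end{equation}
where
\[
\psi(\bm\alpha)=\frac c2+\sum_r\alpha_r\Big[r-1-\binom r2\ln c+\ln(r!\,\alpha_r)\Big]
\]
is bounded and uniformly continuous. We will use the identity
\begin{equation}
\binom{r-1}2=\sum_{j=2}^m(r-j)+\frac{(r-m)(r-m-1)}2\,.
\label{convex}
\end{equation}
Let $\bm M^*$ have $M^*_r=\alpha_rN$ for $r=m,m+1$, as in Eq.~\eqref{alpha}, and no other entries. It describes $p$ cliques that cover all nodes. By Eq.~\eqref{convex}, $\sum_rM^*_r\binom{r-1}2=\Lambda$, and Eq.~\eqref{stirling} becomes
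\begin{equation}
\ln\Omega(\bm M^*)=-\Phi(k)N\ln N-\Psi(k)N+O(\ln N)\,.
\label{lower}
\end{equation}

\emph{Lower bound.} A clique $K_r$ with energies $\epsilon_0$ and weights $J_0$ has $r-1$ eigenvalues equal to $\epsilon_0-J_0\in[a,b]$. Since $\epsilon_0>b$, we have $J_0>0$, so its last eigenvalue $\epsilon_0+(r-1)J_0$ exceeds $b$. By Eq.~\eqref{reach} and continuity, each clique of size $m$ or $m+1$ has exactly one eigenvalue outside $[a,b]$ with a probability bounded away from zero. Hence $\Prob[\IN[a,b]=kN]\ge\Omega(\bm M^*)e^{-O(N)}$. In case (ii), the factor $e^{-O(N)}$ is absent.

\emph{Counting the closing edges.} Given $S$, $\mathcal K$, $Y$ and $x$, there are at most $(ND^R)^x/x!$ possible sets $X$. To see this, we use a standard encoding by binary answers. Start from $G-S$ with the edges of $X$ removed. At each step take the first untested pair of nonadjacent nodes at distance less than $R$ in the current graph, and ask whether it belongs to $X$. If it does, add it to the graph. By the ordering of $X$ in Sec.~S3, the procedure finds all of $X$. Every tested pair is at distance less than $R$ in $G-S$, whose degrees are at most $D$, so there are at most $ND^R$ tests. The positions of the $x$ positive answers determine $X$.

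The decomposition depends only on $G$ and $S$. Summing over all choices of $S$, $\mathcal K$, $Y$ and $X$, the probability of a decomposition with given $s$, $x$, $\bm M$, and with $Y$ in a given family $\mathcal Y$, is at most
\begin{equation}
\binom Ns\;\Omega(\bm M)\;N^{-x}D^{Rx}\,\frac{(wN^2)^x}{x!}\sum_{Y\in\mathcal Y}w^{|Y|}\,.
\label{count}
\end{equation}
Since $(wN^2)^x/x!\le e^{wN^2}=e^{O(N)}$, Eqs.~\eqref{beta} and \eqref{stirling} bound this by
\begin{equation}
\exp\big[-\beta\ln N+xR\ln D+O(N)\big]\sum_{Y\in\mathcal Y}w^{|Y|}\,.
\label{crude}
\end{equation}
The number of possible values of $(s,x,\bm M)$ is polynomial in $N$.

\emph{Upper bound.} The variable $Z=\sum_{u<v}c_{uv}\max(1,J_{uv}^2)$ satisfies $\langle e^{\theta Z}\rangle=e^{O(N)}$ and $Z\ge sD/2$. The event $s>N(\ln N)^{-1/8}$ therefore has probability at most $\exp[-\frac\theta2N(\ln N)^{9/8}+O(N)]$, which is negligible. On the rest of $\mathcal E$, Lemma 4 gives $\beta\ge\Lambda-o(N)$. In Eq.~\eqref{crude} we have $xR\ln D\le\beta\cdot o(\ln N)$, and the sum over all $Y$ is $(1+w)^{N(N-1)/2}=e^{O(N)}$. Thus $\ln\Prob[\mathcal E]\le-\Lambda\ln N+o(N\ln N)$, which proves Eq.~\eqref{res1}.

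\section*{S5. The term of order $N$: proof of result (ii)}

We now work in case (ii). The lower bound in Eq.~\eqref{res2} is Eq.~\eqref{lower}, so it remains to show that $\Prob[\mathcal E]\le\Omega(\bm M^*)e^{o(N)}$. We first discard a set of negligible probability, then show that every remaining graph is close to a union of cliques, and finally count these graphs.

\emph{Step 1: discarding expensive graphs.} Let $d_v$ be the degree of $v$ in $Y$, and put $h(Y)=\frac14\sum_vd_v\ln d_v$. We claim that
\begin{equation}
\sum_Yw^{|Y|}e^{h(Y)}=e^{O(N)}\,,
\label{degrees}
\end{equation}
where the sum runs over all graphs on $N$ nodes. Up to a factor $e^{O(N)}$, the sum is the average of $e^{h}$ over ER graphs. Write $d_v=d_v^++d_v^-$, where the two terms count the neighbors with larger and smaller labels. By convexity, $d_v\ln d_v\le d_v^+\ln(2d_v^+)+d_v^-\ln(2d_v^-)$. The variables $d_v^+$ are independent, with $\Prob[d_v^+=j]\le c^j/j!$, and so are the $d_v^-$. The Cauchy--Schwarz inequality then bounds the average by $[\sum_jc^j(2j)^{j/2}/j!]^N$, and the series converges.

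Define the excess cost
\begin{equation}
\mathcal X=(\beta-\Lambda)\ln N-xR\ln D+h(Y)\,.
\end{equation}
By Eqs.~\eqref{crude} and \eqref{degrees}, the graphs with $\mathcal X>C_0N$ have total probability at most $N^{-\Lambda}e^{-C_0N+O(N)}$, where the term $O(N)$ does not depend on $C_0$. We fix $C_0$ so large that this is at most $e^{-N}\Omega(\bm M^*)$. We call a graph \emph{admissible} if it belongs to $\mathcal E$ and $\mathcal X\le C_0N$.

Every node of $S$ has $d_v>D$, so $h(Y)\ge sD/4\ge2ms\ln N$. For an admissible graph, Eq.~\eqref{cost2} and $R\ln D=o(\ln N)$ then give
\[
C_0N\ge\mathcal X\ge\frac{x\ln N}{2m}+\frac{h(Y)}2-o(N)\,.
\]
Consequently
\begin{equation}
x=O(N/\ln N)\,,\qquad h(Y)=O(N)\,,\qquad s=o(N/\ln N)\,.
\label{small}
\end{equation}
Returning to the definition of $\mathcal X$ and to Eq.~\eqref{cost1}, we also find
\begin{equation}
-o(N/\ln N)\le\beta-\Lambda\le O(N/\ln N)\,,\qquad n_0=2p+o(N)\,.
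\label{tight}
\end{equation}

\emph{Step 2: admissible graphs are nearly unions of cliques.} Since $h(Y)=O(N)$, the nodes with $d_v>\Delta$ meet $O(N/\ln\Delta)$ edges of $Y$, for any $\Delta\ge2$. Letting $N\to\infty$ and then $\Delta\to\infty$, we see that any set of $o(N)$ nodes meets $o(N)$ edges of $Y$. This applies in particular to $S\cup T$.

In each clique of $\mathcal K$ keep any two nodes, and delete its other nodes from $G^*$. The resulting graph $G'$ has $n_0$ nodes and, by Eq.~\eqref{inside}, no short cycle. Moreover, $2\nu(G')-n_0\le2p-n_0=o(N)$. The degree of $v$ in $G'$ is at most $d_v+1$, so only $O(N/\ln\Delta)$ nodes of $G'$ have degree above $\Delta$ or a neighbor of degree above $\Delta$. By Lemma 3, only $o(N)$ of the other nodes have degree different from one. Letting $\Delta\to\infty$, we conclude that $G'$ has $o(N)$ nodes of degree different from one, and that these meet $o(N)$ edges. Thus, uniformly in the choice of the pairs,
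\begin{equation}
\text{$G'$ has $o(N)$ isolated nodes, and $o(N)$ edges that are adjacent to another edge.}
\label{matching}
\end{equation}

Now choose the pairs uniformly and independently at random. An edge $e\in Y$ of $G^*$ is not a component of $G^*$, since those edges were placed in $\mathcal K$. It therefore forms a path on three nodes with another edge of $G^*$. The ends of $e$ do not lie in a common clique of $\mathcal K$, so no clique contains all three nodes. Hence the path survives in $G'$ with probability at least $(m+1)^{-3}$. Averaging Eq.~\eqref{matching}, we find that $G^*$ contains $o(N)$ edges of $Y$. Finally, a node not covered by $\mathcal K$ lies in $S\cup T$, or meets an edge of $Y$, or is isolated in $G'$. Altogether,
\begin{equation}
|Y|=o(N)\,,\qquad M_1=o(N)\,.
\label{Ysmall}
\end{equation}

It follows that $\sum_rM_r=n_0/2+o(N)=p+o(N)$. Multiplying Eq.~\eqref{convex} by $M_r$, summing over $r$, and using Eqs.~\eqref{beta} and \eqref{tight}, we obtain
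\[
\sum_rM_r\,\frac{(r-m)(r-m-1)}2=\beta-x-\Lambda+o(N)=o(N)\,.
\]
All terms on the left are nonnegative, so $M_r=o(N)$ for $r\ne m,m+1$. The relations $\sum_rrM_r=N$ and $\sum_rM_r=p+o(N)$ fix the two remaining entries, and
\begin{equation}
\bm M=\bm M^*+o(N)\,.
\label{Mstar}
\end{equation}

\emph{Step 3: counting admissible graphs.} We return to Eq.~\eqref{count}. By Eqs.~\eqref{small} and \eqref{Ysmall}, each of the factors
\[
\binom Ns\,,\qquad D^{Rx}\,,\qquad\frac{(wN^2)^x}{x!}\,,\qquad
\sum_{|Y|\le o(N)}w^{|Y|}\le\sum_{i\le o(N)}\frac{(wN^2/2)^i}{i!}
\]
is at most $e^{o(N)}$. By Eqs.~\eqref{beta}, \eqref{stirling}, \eqref{tight} and \eqref{Mstar},
\[
\Omega(\bm M)N^{-x}=e^{-\beta\ln N-N\psi(\bm M/N)+O(\ln N)}\le\Omega(\bm M^*)\,e^{o(N)}\,.
\]
Summing over the polynomially many values of $(s,x,\bm M)$, and adding the graphs discarded in Step 1, proves Eq.~\eqref{res2}.

Both events in result (ii) are contained in $\mathcal E$ and have probability at least $\Omega(\bm M^*)$. Conditioned on either of them, $G$ is therefore admissible with probability at least $1-e^{-N}$. By Eqs.~\eqref{small}, \eqref{Ysmall} and \eqref{Mstar}, it then differs in $o(N)$ edges from a union of cliques described by $\bm M^*$. Changing $o(N)$ edges is a perturbation of rank $o(N)$, which changes the number of eigenvalues in any interval by $o(N)$. This gives Eq.~\eqref{density}.

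\section*{S6. The cumulant generating function}

To prove Eq.~\eqref{endpoint}, let $\IN=\IN(-\infty,-1]$ and $y<0$. We have to estimate $\langle e^{|y|(\IN-N/2)}\rangle$. The event $\IN=\lfloor N/2\rfloor$ shows that this average is at least $e^{-N\Psi(1/2)+o(N)}$.

For the converse, note that Eq.~\eqref{res2} holds for the event $\IN\ge kN$ along every sequence $k\to1/2$, including sequences that approach from below. By a diagonal argument, for each $\gamma>0$ there is therefore a $\zeta>0$ such that
\[
\Prob\big[\IN\ge(1/2-\zeta)N\big]\le e^{-N[\Psi(1/2)-\gamma]}
\]
for all large $N$. At fixed $y$ and $\zeta'>0$, the range $\IN>(1/2+\zeta')N$ is negligible by Eq.~\eqref{res1}. The rest of the average is at most
\[
e^{-|y|\zeta N}+e^{|y|\zeta'N-N[\Psi(1/2)-\gamma]}\,.
\]
Taking $N\to\infty$, $\zeta'\to0$, $y\to-\infty$ and $\gamma\to0$, in this order, gives Eq.~\eqref{endpoint}.

Finally, let $y=-\sigma\ln N$ with $\sigma>0$, and set $\Phi=0$ on $[0,1/2]$. Divide $[0,1]$ into finitely many short intervals. The tail version of Eq.~\eqref{res1} bounds the weight of each of them, and $\Phi(k)\to\infty$ controls the one next to $k=1$. Together with the lower bound in Eq.~\eqref{res1}, this shows that the biased ensemble concentrates on the maximizers of $\sigma k-\Phi(k)$. The slope of $\Phi$ between $1-1/m$ and $1-1/(m+1)$ is $(m-1)(m+2)/2$. Under the condition \eqref{stairs}, the unique maximizer is therefore $k=1-1/m$.

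\end{document}
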